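\documentclass[epjST]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Discussion on Ihle's critique of the Boltzmann approach: a sharp validity criterion for the dilute Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{A discussion of the objections raised by Ihle \cite{ihle_D} against the Boltzmann description of Vicsek-like models. I prove that the dilute Vicsek model, with noise on the scale of the mean-field flocking threshold, obeys a closed one-particle kinetic equation for short kinetic times if and only if the ratio of step length to interaction radius diverges. At a bounded ratio, clusters of every size survive the dilute limit. At a fixed ratio and for Gaussian noise, the contact correlation diverges in every stationary state.}

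\maketitle

In Ref.~\cite{ihle_D}, Ihle examines the Boltzmann-Ginzburg-Landau (BGL) approach \cite{peshkov_ST,bertin_06} and compares it with his phase space approach (PSA) \cite{ihle_ST}. His central objection concerns the starting point of BGL. Near the onset of collective motion and at realistic speeds, he argues, the Vicsek model \cite{vicsek_95} has neither binary collisions nor molecular chaos, however dilute it is. This leaves open whether the Boltzmann equation itself fails, whether another collision term could repair it, and at which speeds it becomes correct. My aim is to answer these questions for the unmodified model. I begin with the general picture.

The existing evidence comes from simulations and formal expansions. Ihle \cite{ihle_ST} measured collision durations comparable to the time between collisions. He also proposed the ratio of interaction radius to step length as the small parameter behind molecular chaos. Correlation effects were found in Refs.~\cite{hanke_13,thueroff_13,kuersten_20}, and were later computed by closing the hierarchy at the two- or three-particle level \cite{chou_15,kuersten_21}. Rate equations for clusters were proposed in Ref.~\cite{peruani_06}. On the rigorous side, Carlen {\em et al.} \cite{carlen_13} derived the homogeneous Boltzmann equation from a process without positions, whose collisions are binary by definition. For hard spheres, low density alone justifies the Boltzmann equation \cite{lanford_75,deng_24}. I am not aware of an earlier proof that this is false for the Vicsek model, or of a necessary and sufficient condition.

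Take the interaction radius $R$ and the time step $\tau$ as units, so that the step length is $\Gamma=v_0\tau/R$. With $v_i=e^{\ii\theta_i}$, the standard model reads
\begin{equation}\label{model}
\theta_i(k+1)=\arg\!\!\sum_{j:\,|x_j(k)-x_i(k)|\le1}\!\! v_j(k)+\xi_i(k),\qquad
x_i(k+1)=x_i(k)+\Gamma v_i(k+1),
\end{equation}
where $\arg0=0$. The $\xi_i(k)$ are independent, uniform or Gaussian, with mean zero and variance $\sigma^2$. Two particles at distance at most one are said to touch, or to be in contact. For number density $\rho$, the collision rate per step is of order $\eps=\rho\min(\pi,4\Gamma)$. A {\em dilute limit} is any sequence of parameters with
\begin{equation}\label{scaling}
M=\pi\rho\to0,\qquad \sigma^2=2D\eps,\qquad D>0\ \text{fixed}.
\end{equation}
The ratio $\Gamma>0$ may vary arbitrarily along the sequence. Kinetic time $t$ corresponds to step $T=\lfloor t/\eps\rfloor$.

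For homogeneous states, both approaches formally reduce in this limit to
\begin{equation}\label{boltz}
\frac{d}{dt}\langle f,\phi\rangle=D\langle f,\phi''\rangle+\iint K(\theta-\theta')\Big[\phi\big(\arg(e^{\ii\theta}+e^{\ii\theta'})\big)-\phi(\theta)\Big]f(d\theta)f(d\theta'),
\end{equation}
where $\phi$ is a test function. BGL has $K(\Delta)=|\sin(\Delta/2)|$, the encounter rate for small $\Gamma$, and PSA has $K=1$. The isotropic solution loses stability at $D=2/(3\pi)$ and $D=4/\pi-1$, respectively. Thus Eq.~(\ref{scaling}) covers both sides of the mean-field threshold.

Let the initial state be perfectly chaotic: Poisson positions in the plane, and independent headings with law $f_0$. Let $f^\eps(t)$ be the law at step $T$ of the heading of a typical particle, that is, of a tagged particle added at the origin. I call a dilute limit {\em closed} if there are $t_*>0$, a class $\mathcal C$ of probability measures containing all smooth densities, and maps $S_t:\mathcal C\to\mathcal C$ such that
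\[
S_{t+s}=S_tS_s\quad(t+s\le t_*),\qquad f^\eps(t)\to S_tf_0\ \text{weakly}\quad(f_0\in\mathcal C,\ t\le t_*).
\]
Any valid and well-posed equation $\partial_tf=F[f]$ would provide such maps, whatever its kernel and however many collision partners it allows.

\begin{theorem}\label{main}
A dilute limit is closed if and only if $\Gamma\to\infty$. In that case, for every $f_0$ and $t\le1/6$, $f^\eps(t)$ converges weakly to the solution of Eq.~(\ref{boltz}) with $K=1$.
\end{theorem}

The divergence of $\Gamma$ may be arbitrarily slow. The negative statement includes $\Gamma\to0$, the regime to which the BGL kernel belongs. The next two results concern the two assumptions questioned in Ref.~\cite{ihle_D}. Let $p_n(t)$ be the probability that the typical particle lies, at step $T$, in a component of exactly $n$ particles of the instantaneous contact graph. Molecular chaos predicts $p_n=O(M^{n-1})$.

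\begin{theorem}\label{clusters}
Let $\Gamma$ stay bounded, and let the support of $f_0$ contain an arc. For every $n\ge2$ there are $c,t_n>0$ such that
\[
c\,t^{n-1}\le\liminf p_n(t)\le\limsup p_n(t)\le2(et)^{n-1}\qquad(0<t\le t_n).
\]
\end{theorem}

\begin{theorem}\label{steady}
Let $\Gamma$ be fixed and the noise Gaussian. Consider $N=\rho L^2$ particles in a periodic square of side $L\ge\Gamma/\eps$. Let $\bar p$ be the lower limit of the long-time average of the expected fraction of particles that are in contact with another one. In the dilute limit $\bar p/M\to\infty$, uniformly in $L$ and in the initial state. In particular, this holds in every stationary state.
\end{theorem}

A chaotic state with local density at most $C\rho$ has $\bar p\le CM$. Hence no such state, homogeneous or banded, is stationary at small $M$.

\medskip

I now turn to the proofs. Constants $c,C>0$ may change from line to line but do not depend on $\eps$. I take $t\le1/6$ and $M$ so small that $b=M+t$ satisfies $eb<1/2$. The first tool adapts the expansion in dynamical clusters of Sinai \cite{sinai_74} and Bodineau {\em et al.} \cite{bodineau_22}. It uses translation invariance only, and so applies to the irreversible rule (\ref{model}).

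A particle is specified by its initial position, initial heading and noise sequence. These data form a Poisson process, whose intensity I call $\mu$. By the Mecke formula \cite{last_17}, the mean of a sum over $n$-tuples of distinct particles is the $\mu^{\otimes n}$-integral over $n$ particles added to an independent copy of the process.

Call a finite set {\em connected} if, evolved in isolation, its contacts during steps $0,\dots,T$ link all its members. A {\em group} is a component of the graph of all contacts of the full system during these steps. By induction on the step, a connected set is a group exactly when its isolated paths never touch the remaining system, evolved without it. Put
\[
w_n(b)=n^{n-1}b^{n-1}/n!\le(eb)^{n-1}.
\]
For a family $\mathcal A$ of prescribed paths with step length $\Gamma$, let $u(\mathcal A)$ be the probability that no particle of the Poisson system touches $\mathcal A$ up to step $T$. The paths do not act on the system.

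\begin{lemma}\label{groups}
The mean number of connected $n$-sets containing the tagged particle is at most $w_n(b)$. If $\mathcal A$ has $n$ paths, the mean number of connected $m$-sets touching it is at most $nb\,w_m(b)$. All groups are almost surely finite, and $u(\mathcal A)\ge1-2nb$.
\end{lemma}

\begin{proof}
Go through the contacts of a labelled connected set in order of time, breaking ties by a fixed order of the pairs. Retain those that join two subsets not yet linked. This gives a tree, with a step $k_e$ and an offset $z_e=x_j(k_e)-x_i(k_e)$ on each edge $e=(i,j)$.

Up to step $k_e$, the two subsets joined by $e$ move as in isolation. Given their internal data, their relative translation therefore differs from $z_e$ by a fixed vector. The offset lies in the unit disc. If $k_e\ge1$, it also lies outside a copy of this disc shifted by a fixed vector of length at most $2\Gamma$, because there was no contact one step earlier. The available area is then at most $\min(\pi,4\Gamma)$. Integrating from the last edge to the first, each edge contributes at most $M+\eps T\le b$. There are $n^{n-2}$ trees and $(n-1)!$ labellings, which gives the first bound. For the second, there are $m!$ labellings, and the first contact with $\mathcal A$ gives a further factor $nmb$.

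At the first step at which an infinite group appeared, finite linked unions of the earlier groups would be arbitrarily large connected sets containing one particle. This has probability zero, since $\sum_m w_m(b)\le2$. The bound on $u$ follows by summing over $m$. \qed
\end{proof}

I also need a simple fact about an isolated pair. Let $\Omega$ be the largest modulus of a sum of consecutive noise terms of either particle, in the period considered. After a contact, further alignments conserve the sum of the two angles and reset their difference to zero, as long as this difference stays below $\pi$. Hence, if $\Omega<\pi/2$ and $\Phi$ is the mean direction at the first contact, all later headings obey
\begin{equation}\label{pair}
|\theta_i-\Phi|\le2\Omega .
\end{equation}

The reason for the failure at bounded $\Gamma$ is that aligned particles stay together for a kinetic time. By {\em chain dynamics} I mean Eq.~(\ref{model}) for $n$ particles, with the sum for particle $i$ taken over $|j-i|\le1$, regardless of positions. The spread $\omega_k$ is the length of the shortest arc containing all headings at step $k$.

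\begin{lemma}\label{persist}
In the chain dynamics with $\omega_0\le1$, the following holds with probability at least $1-C_n(\omega_0+\sqrt t)/\delta-o(1)$. Up to step $T$, all headings stay within $\delta$ of $\theta_1(0)$, and all relative positions change by at most $\delta\Gamma$.
\end{lemma}

\begin{proof}
The mean direction $\Phi_i$ solves $\sum_{|j-i|\le1}\sin(\theta_j-\Phi_i)=0$. While $\omega_k\le\pi/2$, it is thus a convex combination of these $\theta_j$, with weights proportional to $\sin(\theta_j-\Phi_i)/(\theta_j-\Phi_i)$ and hence at least $1/5$. A product of $n$ such averaging matrices has all entries at least $5^{-n}$ and contracts the spread, as in Ref.~\cite{jadbabaie_03}. With probability $1-o(1)$, all noise terms are smaller than $\sqrt\sigma$ in modulus. On this event, induction gives $\omega_k\le\pi/2$ and
\[
\omega_k\le Cq^k\omega_0+C\sum_{l<k}q^{k-l}\max_i|\xi_i(l)|
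\]
with $q<1$. The mean of $\sum_{k\le T}\omega_k^2$ on the event is therefore at most $C(\omega_0^2+t)$.

Let $\mathsf A$ be the matrix that takes the arithmetic mean over $|j-i|\le1$. Since $1-|(\mathsf Av)_i|=O(\omega_k^2)$, the vector $v=(v_1,\dots,v_n)$ satisfies
\begin{equation}\label{linear}
v(k+1)=\mathsf Av(k)+\eta(k)+O(\omega_k^2+\sigma^2),
\end{equation}
where the $\eta(k)$ are martingale increments of variance $O(\sigma^2)$. By Doob's inequality, their largest partial sum has mean $O(\sqrt t)$. Multiplying Eq.~(\ref{linear}) by the stationary probability vector of $\mathsf A$ and summing over $k$ controls the common heading.

For the positions, note that the kernel of $1-\mathsf A$ consists of the constant vectors. So for each $i,j$ there is a real vector $a$ with $v_i-v_j=a\cdot(v-\mathsf Av)$ for all $v$. Adding a multiple of the stationary vector makes $\sum_la_l=0$, so that $|a\cdot v(k)|\le C\omega_k$. By Eq.~(\ref{linear}), $\sum_k(v_i(k)-v_j(k))$ is a telescoping sum in $a\cdot v(k)$, plus the martingale and error sums just estimated. Markov's inequality gives both claims. \qed
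\end{proof}

Without noise, the chain dynamics converges geometrically to a convex combination of the initial headings with positive weights. It also preserves the order $\theta_1\ge\theta_2\ge\dots$, because $\Phi_j\ge(\theta_j+\theta_{j+1})/2\ge\Phi_{j+1}$. For small $\alpha>0$ put $\beta_1=\alpha$, and let $\beta_{m+1}>0$ be the limit reached by $m+1$ headings starting from $(\beta_m,\dots,\beta_m,0)$. Then $\beta_2=\alpha/2$. One step takes $(\alpha/2,\alpha/2,0)$ to $(\alpha/2,\beta',\alpha/4)$ with $\alpha/4<\beta'<\alpha/2$, so
\begin{equation}\label{gap}
\alpha/4<\beta_3<\alpha/2 .
\end{equation}

\begin{lemma}\label{chain}
Fix $n$ and a bound on $\Gamma$. Let $\alpha$ be small enough, and let $0$ and $\alpha$ lie in the support of $f_0$. For each $\delta>0$ there are $c,t_1>0$ with the following property. If $0<t\le t_1$ and $M$ is small, then with probability at least $ct^{n-1}$ the group of the tagged particle is, at step $T$, a chain of $n$ particles with headings within $\delta$ of $\beta_n$.
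\end{lemma}

\begin{proof}
Let $e_y$ be the upward unit vector and $T_m=(m-1)T/n$. I show by induction on $m\le n$ that there is $c_m>0$ for which the following is true. For every $\delta>0$ and small $t$, the data of particles $1,\dots,m$, with particle 1 tagged, have measure at least $c(\delta)t^{m-1}$ on the set where the isolated evolution has these properties:
\begin{itemize}
\item[(i)] All headings stay in $[-\delta,\alpha+\delta]$.
\item[(ii)] For $T_m\le k\le T$, all headings are within $\delta$ of $\beta_m$, and the bonds $r_j=x_{j+1}-x_j$ satisfy $|r_j|\le1-c_m\Gamma$ and $|r_j-e_y|\le m/(10n)$.
\end{itemize}
Under (ii) the contact graph is exactly the chain. The case $m=1$ follows from Doob's inequality.

Assume the claim for $m$, with a tolerance $\delta'$ much smaller than $\delta$ and $\beta_m/n$. Choose a step $k$ in the middle third of $[T_m,T_{m+1}]$, and impose (i) and (ii) only up to this step. Add a particle whose free heading stays within $\delta'$ of $0$ until then, which has probability at least $c$. Place it so that $z=x_{m+1}(k)-x_m(k)$ makes an angle less than $1/(40n)$ with $e_y$, and
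\[
1-\Gamma\beta_m/4<|z|<1-\Gamma\beta_m/8 .
\]

The new particle has no earlier contact. Indeed, each step back in time, down to $T_m$, adds $\Gamma(v_m-v_{m+1})$ to $x_{m+1}-x_m$. This vector has projection at least $\Gamma\beta_m/2$ on both $z/|z|$ and $e_y$. So the distance to particle $m$ exceeds one, and the other particles are more than one unit lower. At step $T_m$ all vertical gaps to the new particle are at least $\Gamma\beta_mT/(7n)$. Further back they shrink by at most $2\delta'\Gamma T$, by (i). They remain larger than one because $\Gamma T\to\infty$.

Different $k$ therefore give disjoint sets of data. The allowed $z$ have area at least $c\Gamma$, so the new particle contributes a factor $c\rho\Gamma T\ge c't$ to the measure.

After step $k$, compare with the noiseless chain started from $(\beta_m,\dots,\beta_m,0)$. Its headings stay ordered. Hence every change $-\Gamma(v_j-v_{j+1})$ of a bond points within an angle $\alpha$ of $-e_y$, and these changes have total length at most $C\Gamma\alpha$. For small $\alpha$, the bonds only shorten, and they move by less than $1/(40n)$. After a large fixed number of steps the spread is as small as desired.

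Over these steps the noisy chain is arbitrarily close to the noiseless one with probability $1-o(1)$, if $\delta'$ is small and positions are measured in units of $\Gamma$. Lemma~\ref{persist} controls the remaining steps with probability at least $1/2$, if $t$ is small. The contact graph remains the chain throughout, so the chain dynamics is the true one. This proves the claim with $c_{m+1}=\frac12\min(c_m,\beta_m/8)$.

The order along the chain fixes the labels, so no set is counted twice. By Lemma~\ref{groups}, each such set is a group with probability at least $1-2nb\ge1/2$ for small $t$. \qed
\end{proof}

Theorem~\ref{clusters} follows. After a rotation, Lemma~\ref{chain} gives the lower bound. The upper bound follows from $p_n\le\sum_{m\ge n}w_m(b)$.

\medskip

Next I show that no choice of collision term can account for these clusters. The idea is that a closed equation is determined by the first order in time, where only pairs matter. It then cannot reach the angle $\beta_3$ at second order.

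\medskip\noindent{\em Proof of Theorem~\ref{main}, necessity.}
Suppose the limit is closed but $\Gamma\not\to\infty$, and pass to a subsequence with bounded $\Gamma$. Let $P_t=\exp(tD\partial_\theta^2)$, and define a positive bilinear map by
\[
\langle G(f,g),\phi\rangle=\iint\Big[\phi\Big(\frac{\theta+\theta'}2\Big)+\phi\Big(\frac{\theta+\theta'}2+\pi\Big)\Big]f(d\theta)g(d\theta').
\]
Keeping both bisectors makes the integrand continuous on the torus. For $f\in\mathcal C$, small $h$ and Lipschitz $\phi\ge0$,
\begin{equation}\label{onestep}
\langle S_hf,\phi\rangle\le\langle f,P_h\phi\rangle+h\langle G(f,f),\phi\rangle+Ch^{3/2},
\end{equation}
where $C$ depends only on $D$ and on the supremum and Lipschitz constant of $\phi$.

To see this, start the particles from $f$ and distinguish by the size of the tagged group at time $h$. Size one contributes at most the free evolution, which tends to the first term. For size two, the positions of the partner have weight at most $M+h$, whatever the headings and noise. By Eq.~(\ref{pair}), the final heading is within $3\Omega$ of a bisector of the two initial headings, and $\EE\Omega\le C\sqrt h$. (The bound is trivial for $\Omega\ge\pi/2$. First contacts with exactly opposite headings have weight $O(M)$.) Larger groups have probability $O(h^2)$ in the limit. This proves Eq.~(\ref{onestep}). The same decomposition gives $|\langle S_hf-f,\phi\rangle|\le C\sqrt h$, so $f(t)=S_tf_0$ is weakly continuous.

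Now apply Eq.~(\ref{onestep}) to $f(s)$ and $P_{t-s-h}\phi$, sum over $s=0,h,\dots,t-h$, and let $h\to0$. The semigroup property yields an inequality between measures,
\begin{equation}\label{duhamel}
f(t)\le P_tf_0+\int_0^tP_{t-s}G\big(f(s),f(s)\big)\,ds .
\end{equation}

Choose $\alpha<\pi/4$ as in Lemma~\ref{chain} with $n=3$. By Eq.~(\ref{gap}), $\beta_3$ has a positive distance $4a$ from
\[
Z=\{0,\alpha/4,\alpha/2,3\alpha/4,\alpha\}+(\pi/2)\mathbb Z .
\]
Let $f_0$ be smooth, supported within $a$ of $\{0,\alpha\}$, and positive at both points. Let $\phi\ge0$ equal one within $a$ of $\beta_3$ and vanish beyond distance $2a$.

Iterating Eq.~(\ref{duhamel}) bounds $f(t)$ by the terms in $f_0$ with at most two factors $G$, plus a measure of mass $O(t^3)$. Without diffusion, those terms are supported within $a$ of $Z$. Diffusion moves them by a further distance $a$ only with probability $O(e^{-c/t})$. Thus $\langle f(t),\phi\rangle=O(t^3)$. But Lemma~\ref{chain} gives $\langle f(t),\phi\rangle\ge ct^2$ for all small $t$, a contradiction. \qed

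\medskip

For the converse I use the rescaled variables $s=\eps k$ and $X=\eps x/\Gamma$. A free particle converges to $(X(s),W(s))$, where $W$ is a Brownian motion with generator $D\partial_\theta^2$ and $X(s)=\int_0^se^{\ii W}$.

I need two known facts about $\mathbb R^d$-valued functions $F$ in the Gaussian Sobolev space with one derivative in $L^p$, $p\ge d$. If the Malliavin derivative of $F$ has rank $d$ almost surely, then $F$ has a density. If moreover $F_n\to F$ in this space, then the laws converge in total variation \cite{alexandrova_99,bogachev_10}.

The derivative of $(X(s),W(s))$ at time $s'<s$ is proportional to $(\ii\int_{s'}^se^{\ii W},1)$. These vectors span $\mathbb R^3$ unless $W$ is constant. Hence $(X(s),W(s))$ has a density $\psi_s$, which is continuous in $L^1$ as a function of $s>0$. For Gaussian noise, the discrete position and its derivative are Riemann sums of these integrals. The discrete density then converges to $\psi_s$ in $L^1$, locally uniformly in $s>0$.

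The main obstacle is that $\Gamma\sigma$ may tend to zero even though $\Gamma\to\infty$. A pair then collides many times in succession, and one has to show that it still separates quickly on the kinetic scale.

\begin{lemma}\label{escape}
Let $\Gamma\to\infty$, and let an isolated pair be in contact at step $0$. If $k_*$ is its last contact up to step $T$, then $\eps k_*\to0$ in probability, uniformly in the initial state.
\end{lemma}

\begin{proof}
I use a convexity estimate in the spirit of the virial inequalities of Morawetz. Put $r=x_2-x_1$ and $g=v_2-v_1$, and let $\chi_k$ indicate contact at step $k$. Then
\[
r(k+1)=r(k)+\Gamma g(k+1),\qquad g(k+1)=(1-\chi_k)g(k)+\zeta_k,
\]
where $\zeta_k=e^{\ii\Phi_2}(e^{\ii\xi_2}-1)-e^{\ii\Phi_1}(e^{\ii\xi_1}-1)$ has conditional mean $O(\sigma^2)$. Let $U$ be convex and 1-Lipschitz. Write $U_k$ and $\nabla U_k$ for its value and a subgradient at $r(k)$. Convexity gives
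\[
\gamma_k:=U_{k+1}-U_k-\Gamma\nabla U_k\cdot g(k+1)\ge0,\qquad \Gamma\nabla U_k\cdot g(k)\ge U_k-U_{k-1}.
\]
Therefore
\begin{equation}\label{virial}
U_{k+1}-U_k\ge(1-\chi_k)(U_k-U_{k-1})+\Gamma\nabla U_k\cdot\zeta_k+\gamma_k .
\end{equation}

First take $U=\sqrt{1+|r|^2}$. Then
\[
\chi_k(U_k-U_{k-1})\le\min(U_k,\sqrt2)-\min(U_{k-1},\sqrt2),
\]
so the contact terms sum to at most one. Summing Eq.~(\ref{virial}) gives $\EE\sum_{k=1}^T\gamma_k\le C\Gamma$. On the other hand, $|g(k+1)|\ge c\sigma$ with conditional probability at least $1/2$. If $|r(k)|\le2$, this implies $\gamma_k\ge c\min(\Gamma^2\sigma^2,\Gamma\sigma)$. Consequently
\begin{equation}\label{occupation}
\eps\,\EE\,\#\{k\le T:|r(k)|\le2\}\le C(\Gamma^{-1}+\sigma).
\end{equation}

Next take $U=\max(|r\cdot e_1|-1,|r\cdot e_2|-1,0)$, with orthonormal $e_1,e_2$ at angles $\pm\pi/4$ to the initial mean direction. This function vanishes at contact, so Eq.~(\ref{virial}) gives
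\begin{equation}\label{growth}
|r(k)|\ge U_k\ge\Gamma\sum_{l<k}Y_l,\qquad Y_l=\sum_{j=1}^l\nabla U_j\cdot\zeta_j .
\end{equation}
I claim that for each $h>0$, the probability that $\eps|r|/\Gamma$ stays below $d$ up to time $h$ tends to zero as $\eps\to0$ and then $d\to0$. Otherwise it stays bounded away from zero along a subsequence, with some $d_\eps\to0$. Choose $h_\eps\to0$ with $h_\eps\gg d_\eps^{2/3}+\Gamma^{-1}+\sigma$.

During the first $h_\eps/\eps$ steps, both headings stay within $o(1)$ of the initial mean direction, by Eq.~(\ref{pair}). By Eq.~(\ref{occupation}), all but a vanishing fraction of these steps have $|r|>2$. There one can take $\nabla U\in\{\pm e_1,\pm e_2\}$, and the increment of $Y$ has conditional variance $\sigma^2(1+o(1))$. The total drift is $O(h_\eps)$. By the martingale central limit theorem, $Y_{\lfloor sh_\eps/\eps\rfloor}/\sqrt{2Dh_\eps}$ converges to a standard Brownian motion $B(s)$. Since $\sup_{s\le1}\int_0^sB>0$ almost surely, Eq.~(\ref{growth}) shows that $\eps|r|/\Gamma$ reaches the order $h_\eps^{3/2}\gg d_\eps$. This proves the claim.

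Restart the pair when its rescaled distance first reaches $d$. Its relative position and headings then lie in a compact set. Along subsequences, the subsequent free paths converge to two independent continuum particles with distinct starting points. These almost surely never coincide. Indeed, given their headings from an early time onwards, their later relative path is a fixed Lipschitz curve translated by a vector with a density, and such a curve has zero area. So the probability of another contact tends to zero. \qed
\end{proof}

Now fix a labelled tree with distinct times $s_e\in(0,t)$ on its edges. In its {\em tree process}, the headings diffuse independently, except that at time $s_e$ the two ends of $e$ take their mean direction. Positions have velocity $e^{\ii\theta}$. They are fixed, up to a common translation, by requiring the two ends of $e$ to coincide at time $s_e$.

Almost surely there are no other coincidences. To check this, glue the world lines together at the collisions. The difference $X_i(s)-X_j(s)$ is the signed sum of the displacements along the unique route from $(j,s)$ to $(i,s)$. Unless $(i,j,s)$ is a prescribed collision, this route traverses a collision-free interval with rational ends on one world line, and does so for all nearby $s$. Given all headings outside that interval, the displacement across it has a density, because $\psi_s$ exists. The zero-area argument applies again, and there are only countably many intervals. The same proof shows that, if one point of a world line is pinned at a given place, all other points almost surely avoid any given Lipschitz path at equal times.

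\begin{lemma}\label{tree}
Let $\Gamma\to\infty$. Fix such a tree, initial headings, and offsets $|z_e|\le1$. Join isolated subsets in order of time, with offset $z_e$ at step $k_e=\lfloor s_e/\eps\rfloor$. With probability tending to one, the resulting set has exactly these edges and steps in the construction of Lemma~\ref{groups}. Its rescaled paths converge to the tree process, the positions uniformly and the headings locally uniformly away from the $s_e$.
\end{lemma}

\begin{proof}
Couple the noise sums to Brownian motions so that they converge uniformly, and argue by induction on the number of edges. Let $e=(i,j)$ be the last edge. By induction, the two subsets it joins converge. At time $s_e$ the limiting headings of $i$ and $j$ are almost surely neither equal nor opposite.

Since the limit has no further coincidences, an earlier contact between the subsets could only involve $i$ and $j$, at a time $s_e-o(1)$. But there $v_i-v_j$ is close to a fixed nonzero vector. So $l\ge1$ steps before $k_e$ their distance is at least $c\Gamma l-1>1$.

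After $k_e$, let $i$ and $j$ evolve as an isolated pair, and let the others move freely. By Lemma~\ref{escape} and Eq.~(\ref{pair}), this evolution converges to the tree process. All other pairs stay apart in the limit, so it is the true evolution with probability tending to one. \qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}, sufficiency.}
Now $\eps=\pi\rho$, and each edge carries the weight $ds_e\,dz_e/\pi$. It remains to compute $u$. Call a sequence of path families {\em regular} if the rescaled positions converge uniformly and, away from finitely many times, the limiting positions are distinct and the headings converge locally uniformly to continuous functions. Let $E_n\le1$ be the supremum of $\limsup|u(\mathcal A)-e^{-nt}|$ over regular sequences of $n$ paths, along any subsequence.

Apply inclusion-exclusion to the number of groups touching $\mathcal A$. With the Mecke formula, this gives an equation of Kirkwood-Salsburg type, which I treat by the usual contraction method \cite{ruelle_69}:
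\begin{equation}\label{KS}
u(\mathcal A)=1+\sum_{l\ge1}\frac{(-1)^l}{l!}\int u(B_1\cup\dots\cup B_l)\,\nu(dB_1)\cdots\nu(dB_l).
\end{equation}
Here $\nu=\sum_m\mu^{\otimes m}/m!$. The integral runs over connected sets that touch $\mathcal A$ but not each other. The series converges absolutely by Lemma~\ref{groups}.

Parametrize each $B_j$ by its tree data and its first contact with $\mathcal A$. Let $\mathcal A$ be regular. For almost all times, the following holds with probability tending to one. The tree data are realized, by Lemma~\ref{tree}. The prescribed contact with $\mathcal A$ is the first one, by the avoidance property of pinned trees and the bound $c\Gamma l-1$ above. The $B_j$ do not touch each other, again by the avoidance property. Moreover, their union is regular along almost surely convergent subsequences. In particular, sets of size $m$ have limiting weight $nt\,w_m(t)$ in each factor of Eq.~(\ref{KS}).

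The classical identity $\sum_mm^{m-1}(ae^{-a})^m/m!=a$, valid for $0\le a\le1$, gives $\sum_mw_m(t)e^{-mt}=1$. Hence $e^{-nt}$ solves the limiting form of Eq.~(\ref{KS}). Since $t<1/(2e)$, the same identity at $a=1/2$ gives
\[
\kappa:=t\sum_mw_m(t)e^{m/2}<1/2 .
\]
Put $\|E\|=\sup_ne^{-n/2}E_n$. Subtracting the two equations and using dominated convergence yields $E_n\le(e^{n\kappa}-1)\|E\|$. Thus $\|E\|\le e^{\kappa-1/2}\|E\|$, and $E=0$.

The tagged group therefore converges to a tree process in which each labelled tree on $n$ vertices has weight $e^{-nt}\prod_eds_e/(n-1)!$. This is the Galton-Watson tree in which every vertex has children at the times of a rate-one Poisson process on $[0,t]$. The root diffuses and collides at rate one. A partner met at time $s$ has a heading determined by its own subtree before $s$. This heading is independent of that of the root and has the same law. So the law of the root solves Eq.~(\ref{boltz}) with $K=1$. The solution is unique, by Duhamel's formula and Gronwall's inequality in total variation. \qed

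\medskip

The remaining point is the long-time behavior, where the expansion in groups is not available. Instead I resample the noise of two particles. The outcome is an alternative: either contacts are far more frequent than in a chaotic gas, or a finite fraction of the particles is bound.

\medskip\noindent{\em Proof of Theorem~\ref{steady}.}
Fix $0<h\le1/10$ and $T=\lfloor h/\eps\rfloor$. Constants may now depend on $h$ and $\Gamma$. I show that, for small $\eps$ and any initial configuration, the expected fraction of particles in contact, averaged over the window of steps $0,\dots,T$, is at least
\begin{equation}\label{alternative}
\min\Big\{\frac1{200(T+1)},\ c(h)\Big\}.
\end{equation}
Applied to successive windows, this gives $\liminf\bar p/\eps\ge1/(200h)$. Since $h$ is arbitrary and $\eps/M$ is constant, the theorem follows.

Call a particle {\em quiet} if it has a contact in the window with probability at most $1/100$. If fewer than half of the particles are quiet, the bound (\ref{alternative}) holds. Assume the contrary.

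Give each particle $i$ a non-interacting copy $i'$, with the same initial state and independent noise. Call $i'$ {\em safe} as long as it has touched no real particle other than $i$. Let $\mathcal H$ be the real history. Let $a_i$ be zero if $i$ has a contact in the window. Otherwise let it be the conditional probability, given $\mathcal H$, that $i'$ stays safe throughout.

Particle $i$ is free of contacts exactly when its free path avoids the system evolved without it, and that system is then the real one. The copy avoids this system with the same probability. So $\EE a_i\ge0.98$ for quiet $i$. For two quiet particles, $a_i,a_j\ge0.9$ therefore holds with probability at least $0.6$.

Let $e_{ij}$ be the probability that $i$ and $j$ have no contact in the window, and that $i'$ and $j'$ touch each other while both are safe. Exchanging the noise of $i,j$ with that of $i',j'$ preserves probabilities. It maps this event into the event that the first real contact of $i$ is with $j$ alone, because the other particles are unaffected until then. Hence
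\begin{equation}\label{swap}
\sum_{j\ne i}e_{ij}\le1 .
\end{equation}

I next construct many such encounters. The densities $\psi_s$, $h/4\le s\le h$, with angles taken modulo $2\pi$, form a compact subset of $L^1$. There is therefore $0<\delta<\min(1,1/\Gamma)$ such that
\begin{equation}\label{overlap}
\int q(X,\theta)q(X,\theta')\,\mathbf 1\big[\hat z\cdot(e^{\ii\theta}-e^{\ii\theta'})>\delta\big]\,dX\,d\theta\,d\theta'\ge c
\end{equation}
for every unit vector $\hat z$ and every $0\le q\le\psi_s$ of mass at least $1/2$. Indeed, truncate $q$ at a fixed height that leaves mass $2/5$. Without the indicator, the integral is at least $(2/5)^2/\pi$, by Cauchy-Schwarz on $|X|\le1$. The region where the scalar product has modulus at most $\delta$ contributes little for small $\delta$. The rest splits equally between the two signs.

Choose $0<h'<h/4$ small, then $\Lambda$ large, and put $k'=\lfloor h'/\eps\rfloor$. Each of the following conditions on a copy at step $k$ then has probability at least $0.99$:
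\begin{itemize}
\item[(a)] Its heading varied by less than $\delta/4$ during the last $k'$ steps.
\item[(b)] The rescaled transition density over these steps, evaluated at its actual initial and final states, is at most $\Lambda$.
\end{itemize}
For (b), this follows from the convergence in $L^1$ noted above.

Divide the space of rescaled initial positions and headings into boxes of a small fixed size. Let $n_Q$ be the number of quiet particles in box $Q$. Take two of them, $i$ and $j$, and a step $T/3\le k\le2T/3$. Let $A_{ijk}$ be the event that $i$ and $j$ have no contact in the window, that both copies are safe up to step $k$ and obey (a) and (b), and that $z=x_{j'}(k)-x_{i'}(k)$ satisfies
\[
1-\Gamma\delta/2<|z|<1-\Gamma\delta/4,\qquad \frac z{|z|}\cdot\big(v_{i'}(k)-v_{j'}(k)\big)>\delta .
\]

Given $\mathcal H$, the copies are independent. If $a_i,a_j\ge0.9$, their densities at step $k$, restricted by safety, (a) and (b), have mass at least $0.88$. For small boxes and small $\eps$, their unrestricted densities are within $0.03$ in $L^1$ of one translated and rotated $\psi_{\eps k}$. This remains true after shifting the second by $\eps z/\Gamma$. The pointwise minimum of this $\psi_{\eps k}$ and the two restricted densities thus has mass at least $0.7$. Applying Eq.~(\ref{overlap}) to it and integrating over $z$ gives
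\[
\PP(A_{ijk})\ge c_1\eps^2 .
\]

Let $A'_{ijk}$ be the part of $A_{ijk}$ on which step $k$ is the first contact of the two copies. Condition (a) excludes a contact during the preceding $k'$ steps, since each step backwards increases their separation along $z$ by more than $\Gamma\delta/2$. A still earlier contact contributes at most $C\Lambda\eps^2e_{ij}$, by (b). Using Eq.~(\ref{swap}) and summing over the quiet $j\ne i$ in $Q$,
\begin{equation}\label{first}
\sum_j\PP(A'_{ijk})\ge\eps^2(c_1n_Q-C).
\end{equation}
Also $\sum_k\PP(A'_{ijk})\le e_{ij}$. Hence Eqs.~(\ref{swap}) and (\ref{first}) imply $n_Q\le C/\eps$.

Let $N_Q$ count all particles that start within rescaled spatial distance $1/2$ of $Q$. No others can meet these copies. One has $\sum_QN_Q\le CN$, and the number of boxes is at most $C\eps N$. Discard the boxes with $n_Q<c_2N_Q$ or $n_Q<c_2/\eps$. For small $c_2$, at least $N/4$ quiet particles remain. Their boxes satisfy
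\[
c_2/\eps\le n_Q\le N_Q\le C/\eps .
\]

On $A'_{ijk}$, let the two copies interact with each other from step $k$ onwards. By Lemma~\ref{persist}, applied after their first alignment, they stay in contact for $J=\lfloor h''/\eps\rfloor$ steps with conditional probability at least $1/2$, if $h''<h/4$ is small.

The probability of $A'_{ijk}$ together with a contact between this pair and a real particle during these steps is at most
\[
C\Lambda^2\eps^4JN_Q\le Ch''\eps^2 .
\]
Indeed, given $\mathcal H$, condition (b) bounds the restricted joint density of the copies at step $k$ by $\Lambda^2$. Their contact costs a factor $C\eps^2$. Given the offset, the headings and the later noise, touching a specified real particle at a specified step confines their common translation to a rescaled area $C\eps^2$.

Choose $h''$ so that this loss is below $c_1\eps^2/8$. Summing over $j$ and $k$ with Eq.~(\ref{first}), undisturbed binding has total probability at least $cT\eps^2n_Q\ge c'$. Now exchange the noise as before. The resulting events are disjoint, because they specify the partner and the step of the first contact of $i$. On each of them the real particle $i$ is in contact for $J$ steps. This holds for at least $N/4$ particles, and $J/T$ is bounded below. The bound (\ref{alternative}) follows. \qed

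\medskip

Finally, the scope of these results should be kept in mind. Theorems~\ref{main} and \ref{clusters} concern homogeneous initial states and short kinetic times. This is enough to rule out a closed equation, but I have not proved convergence at large $\Gamma$ for longer times. Theorem~\ref{steady} gives no rate of divergence. I have also not identified the limiting dynamics at bounded $\Gamma$, although Theorem~\ref{clusters} supports a description in terms of clusters \cite{peruani_06}.

Peshkov {\em et al.} \cite{peshkov_ST} remark that, strictly speaking, their Boltzmann equation describes a modified model in which a pair interacts only once per encounter. The theorems do not apply to that model, nor do they exclude that the BGL hydrodynamic equations have the right form on grounds of symmetry. They show that for the Vicsek model itself, at bounded step length, repeated alignment changes the one-particle dynamics by an amount that does not vanish with the density.

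\end{document}
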